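\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\U}{\mathcal U}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\mn}{\mathfrak{mn}}
\newcommand{\id}{\mathrm{id}}

\title[A short proof of the metrization theorem]{A short proof of the metrization theorem for contractive function systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short self-contained proof of the theorem of Banakh, Kubi\'s, Novosad, Nowak and Strobin describing the compact-dominating function systems that become Edelstein contracting under a suitable family of pseudometrics. The main step is to let the system act on pairs of points.
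\end{abstract}
\maketitle

\section{Introduction}

This paper is about turning a finite family of continuous maps into a family of contractions by a change of metric. All spaces are non-empty and Tychonoff.

A {\em function system} on a space $X$ is a non-empty finite set $\F$ of continuous maps $X\to X$. For $n\in\w=\{0,1,\dots\}$ we write $\F^n$ for the set of compositions of $n$ members of $\F$, with $\F^0=\{\id_X\}$. We put $\F^{\le n}=\bigcup_{m\le n}\F^m$, $\F^{\ge n}=\bigcup_{m\ge n}\F^m$ and $\F(A)=\bigcup_{f\in\F}f(A)$. A set $A$ is {\em invariant} if $A\ne\emptyset$ and $\F(A)\subset A$. The system $\F$ is {\em compact-dominating} if every compact set lies in an invariant compact set. Following Mihail \cite{Mih}, it is called {\em topologically contracting} if, in addition, $\bigcap_{n\in\w}f_0\circ\dots\circ f_n(K)$ has exactly one point whenever $K$ is invariant and compact and $(f_n)_{n\in\w}\in\F^\w$.

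The corresponding metric notion goes back to Edelstein \cite{E}. The system $\F$ is {\em Edelstein contracting} for a pseudometric $d$ if $d(f(x),f(y))\le d(x,y)$ for all $f\in\F$ and $x,y\in X$, and the inequality is strict when $d(x,y)>0$.

Banakh, Kubi\'s, Novosad, Nowak and Strobin \cite[Theorem 6.3]{BKNNS} determined when a compact-dominating system is Edelstein contracting for a family of pseudometrics generating the topology. In particular, they showed that on a (completely) metrizable space a single (complete) metric does this for any given topologically contracting system. For one map on a metrizable space a result of this kind is due to Janos, Ko and Tan \cite{JKT}, and Ko and Tan \cite{KT} treated countable commutative semigroups. The construction used in \cite{BKNNS}, a weighted supremum over all compositions, was found independently by Miculescu and Mihail \cite{MM1}; see also \cite{MM2} and the survey \cite{LSS}. Recently Vejnar \cite[Lemma 3.1]{V} wrote out the part of the argument that makes the maps non-expanding on a compact metric space.

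The only proof of the full theorem known to us is the original one. Besides the construction of the pseudometrics, it relies on Mihail's theorem on attractors, on a description of topological contractivity by covers \cite[2.2]{BKNNS}, on a separate theorem about $k$-spaces \cite[2.3]{BKNNS}, and on the chain
\smallskip

\centerline{Edelstein $\Ra$ Rakotch $\Ra$ Krasnoselski\u\i{} $\Ra$ Matkowski $\Ra$ eventual $\Ra$ topological}
\smallskip

\noindent of contractivity properties on invariant compact sets \cite[4.2, 5.3, 5.6, 5.8]{BKNNS}.

We prove the full theorem (Theorem~\ref{main}) without any of these. They are replaced by one observation, Lemma~\ref{pairs}: when $\F$ acts on the square of an invariant compact set, the iterated images shrink into the diagonal. The same argument gives this under the topological and under the metric hypothesis, so the lemma serves both directions of the theorem. No attractor, code space or intermediate type of contraction appears, and local contractivity on $k$-spaces comes out as a consequence of metrization.

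Several ingredients are not ours. The behaviour of an intersection of iterated compact images is standard, and taking an extremum of a decreasing quantity over it is the usual argument with Lyapunov functions (compare \cite{E}). Taking a supremum over all compositions to make maps non-expanding is an idea that \cite{BKNNS} credits to Barnsley and Igudesman \cite{BI}; see also \cite{KT}. We check its continuity as in \cite[6.2]{BKNNS}, by separating short compositions from long ones. For strictness we use a geometric series instead of a weighted supremum. Such series are a familiar remetrization device; compare \cite{JKT}, \cite{KT} and, for function systems, \cite{P}.

Sections~\ref{s2} and \ref{s3} contain the whole proof. Section~\ref{s4} is a supplement. It derives the two other principal results of \cite{BKNNS}, which concern eventually contracting systems, and shows by an example that ``Edelstein'' cannot be changed to ``eventually'' in Theorem~\ref{main}.

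\section{Contracting function systems acting on pairs of points}\label{s2}

We use the terminology of \cite{BKNNS}.

\begin{definition} A function system $\F$ on $X$ that has an invariant compact set is
\begin{itemize}
\item {\em compactly contracting} if, given a compact set $K$ and an open cover $\U$ of $X$, one can find $n\in\w$ such that each set $f(K)$, $f\in\F^{\ge n}$, lies in a member of $\U$;
\item {\em locally contracting} if, given such $K$ and $\U$, one can find $n\in\w$ and a neighborhood $O$ of $K$ such that each set $f(O)$, $f\in\F^{\ge n}$, lies in a member of $\U$.
\end{itemize}
\end{definition}

A {\em multimetric} on $X$ is a family $\D$ of pseudometrics that separates points. It is {\em admissible} if it generates the topology of $X$, {\em bounded} if all its members are bounded, and {\em sequentially complete} if every sequence that is Cauchy for all $d\in\D$ converges. A metric contractivity property holds for $\D$ if it holds for every $d\in\D$. The least cardinality of an admissible multimetric is denoted by $\mn(X)$. The space $X$ is {\em sequentially complete} if the multimetric of all continuous pseudometrics is. We write $B_d(x,r)$ for an open $d$-ball and put $B_d(A,r)=\bigcup_{x\in A}B_d(x,r)$.

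Given a function system $\F$ and a pseudometric $d$ on $X$, let
$$d_n(x,y)=\sup\{d(f(x),f(y)):f\in\F^{\ge n}\}\in[0,\infty],\qquad n\in\w.$$
Directly from this definition,
\begin{equation}\label{shift}
d_n(f(x),f(y))\le d_{n+1}(x,y)\le d_n(x,y)\quad\mbox{for all }f\in\F.
\end{equation}

\begin{lemma}\label{pairs} Let $\F$ be either topologically contracting, or Edelstein contracting for an admissible multimetric $\D$. Then $d_n\to0$ uniformly on $K\times K$ for every continuous pseudometric $d$ and every invariant compact set $K$.
\end{lemma}

\begin{proof} Let $\F$ act on $X\times X$ by $f(x,y)=(f(x),f(y))$. The non-empty compact sets $R_n=\F^n(K\times K)$ decrease; let $R$ be their intersection. If $p\in R$, then the closed set $\bigcup_{f\in\F}f^{-1}(p)$ meets every $R_n$, because $p\in R_{n+1}=\F(R_n)$. Hence it meets $R$. Thus $R\subset\F(R)$. We deduce that $R$ lies in the diagonal.

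In the first case, take $p\in R$. Repeated use of $R\subset\F(R)$ gives $f_0,f_1,\ldots\in\F$ with $p\in f_0\circ\dots\circ f_n(R)$ for all $n$. So both coordinates of $p$ belong to the singleton $\bigcap_n f_0\circ\dots\circ f_n(K)$.

In the second case, a pseudometric $\rho\in\D$ attains its maximum over $R$ at some pair $f(q)$ with $f\in\F$ and $q\in R$. If this maximum were positive, $\rho(q)$ would be larger still. So every $\rho\in\D$ vanishes on $R$.

For $\e>0$ the open set $\{d<\e\}\subset X\times X$ therefore contains $R$. By compactness it contains some $R_n$, and then $d_n\le\e$ on $K\times K$.
\end{proof}

\section{Edelstein metrization of function systems}\label{s3}

\subsection{Summing the pseudometrics $d_n$}

\begin{proposition}\label{sum} Let $\F$ be a function system and $d$ a continuous pseudometric on $X$ such that $d_n\to0$ pointwise. Then
$$\hat d=\sum_{n\in\w}2^{-n}d_n$$
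is a pseudometric, and
\begin{enumerate}
\item $d\le\hat d\le2d_0$;
\item $\F$ is Edelstein contracting for $\hat d$;
\item $\hat d$ is continuous on a subspace $Y\subset X$, provided that for all $x\in Y$ and $\e>0$ some function $d_n(x,\cdot)$ is at most $\e$ on a neighborhood of $x$ in $Y$.
\end{enumerate}
\end{proposition}

\begin{proof} 1. For every $n$ we have $d_0=\max\{d_n,e_n\}$, where $e_n$ is the continuous pseudometric $e_n(x,y)=\max_{f\in\F^{\le n}}d(f(x),f(y))$. In particular $d_0$ is finite. It remains to note that $d\le d_0$ and $d_n\le d_0$.
\smallskip

2. By \eqref{shift}, for $f\in\F$ we have
$$\hat d(f(x),f(y))\le\sum_{n\in\w}2^{-n}d_{n+1}(x,y)\le\sum_{n\in\w}2^{-n}d_n(x,y)=\hat d(x,y).$$
If the two sums are equal, then the null sequence $(d_n(x,y))_{n\in\w}$ is constant, so $\hat d(x,y)=0$.
\smallskip

3. For a suitable $n$ both $d_n(x,\cdot)$ and $e_n(x,\cdot)$ are at most $\e$ near $x$ in $Y$, so $\hat d(x,\cdot)\le2\e$ there. Continuity follows by the triangle inequality.
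\end{proof}

\subsection{The metrization theorem}

The following is \cite[Theorem 6.3]{BKNNS}. The only property of a $k$-space that we use is that a real function on it is continuous once it is continuous on every compact subset.

\begin{theorem}\label{main} Let $\F$ be a compact-dominating function system on a Tychonoff space $X$. These conditions are equivalent:
\begin{enumerate}
\item $\F$ is locally contracting;
\item some admissible multimetric makes $\F$ Edelstein contracting;
\item some bounded admissible multimetric of cardinality $\mn(X)$ makes $\F$ Edelstein contracting.
\end{enumerate}
They imply the next two conditions, and for a $k$-space $X$ are equivalent to each of them:
\begin{enumerate}
\item[(4)] $\F$ is topologically contracting;
\item[(5)] $\F$ is compactly contracting.
\end{enumerate}
For a sequentially complete space $X$, conditions \textup{(1)--(3)} are equivalent to:
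\begin{enumerate}
\item[(6)] some sequentially complete bounded admissible multimetric makes $\F$ Edelstein contracting.
\end{enumerate}
\end{theorem}

\begin{proof} The implications $(3)\Ra(2)$, $(6)\Ra(2)$ and $(1)\Ra(5)$ are immediate. We pass through the condition
\begin{itemize}
\item[$(*)$] for every continuous pseudometric $d$ on $X$, the sequence $(d_n)$ tends to zero pointwise and $\hat d$ is continuous.
\end{itemize}

$(1)\Ra(*)$ Apply (1) to the set $\{x,y\}$ and the cover of $X$ by $d$-balls of radius $\e/2$. This gives $n$ and a neighborhood $O$ of $\{x,y\}$ with $d_n\le\e$ on $O\times O$. So Proposition~\ref{sum} applies with $Y=X$.
\smallskip

$(4)\Ra(*)$ for a $k$-space. Any compact set together with any point $x$ lies in an invariant compact set $Y$. By Lemma~\ref{pairs}, $d_n\to0$ uniformly on each such $Y\times Y$. So Proposition~\ref{sum} applies, and $\hat d(x,\cdot)$ is continuous on compact sets, hence on $X$. By the triangle inequality, $\hat d$ is continuous.
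\smallskip

$(*)\Ra(3)$, and $(*)\Ra(6)$ for a sequentially complete space. Take an admissible multimetric $\D$. Replacing each $d\in\D$ by $\min\{d,1\}$ changes neither the topology nor the Cauchy sequences, so assume $d\le1$. Each $\hat d$ is continuous and $d\le\hat d\le2$. Hence $\hat\D=\{\hat d:d\in\D\}$ is bounded and admissible, and it is sequentially complete if $\D$ is. It makes $\F$ Edelstein contracting, and $|\hat\D|\le|\D|$. For (3) start with $|\D|=\mn(X)$; for (6) start with all continuous pseudometrics.
\smallskip

$(2)\Ra(1)$ Let $\D$ be as in (2), and let $\D^+$ consist of the finite sums of members of $\D$, repetitions allowed. The maps of $\F$ are non-expanding for these sums. Fix an open cover $\U$ and a compact set $K$, which we may assume invariant. For $x\in K$ choose $\rho_x\in\D^+$ such that $B_{\rho_x}(x,3)$ lies in a member of $\U$. Take a finite set $S\subset K$ with $K\subset\bigcup_{x\in S}B_{\rho_x}(x,1)$, and put $d=\sum_{x\in S}\rho_x$ and $O=B_d(K,1)$.

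Lemma~\ref{pairs} gives $n$ with $d_n\le1$ on $K\times K$. For $f\in\F^{\ge n}$ the set $f(K)\subset K$ has $d$-diameter at most $1$ and meets $B_{\rho_x}(x,1)$ for some $x\in S$. As $\rho_x\le d$, we get
$$f(O)\subset B_d(f(K),1)\subset B_{\rho_x}(x,3),$$
so $f(O)$ lies in a member of $\U$.
\smallskip

$(5)\Ra(4)$ For an invariant compact set $K$, the set $\bigcap_nf_0\circ\dots\circ f_n(K)$ is non-empty by compactness. It cannot contain two distinct points $x,y$, since by (5) it lies in a member of the open cover $\{X\setminus\{x\},X\setminus\{y\}\}$.
\end{proof}

Metrizable spaces are $k$-spaces. Using $(4)\Ra(*)$ and then letting $\D$ consist of one (complete) metric, we obtain \cite[Corollary 6.4]{BKNNS}.

\begin{corollary} If $X$ is (completely) metrizable and $\F$ is topologically contracting, then some admissible (complete) metric makes $\F$ Edelstein contracting.
\end{corollary}

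\section{Eventually contracting function systems on multimetric spaces}\label{s4}

For a pseudometric $d$ and a family $\G$ of self-maps of $X$ put
$$d\w_\G(t)=\sup\{d(g(x),g(y)):g\in\G,\ d(x,y)\le t\}.$$
With respect to $d$, a function system $\F$ is
\begin{itemize}
\item {\em Krasnoselski\u\i{} contracting} if $\sup_{a\le t\le b}d\w_\F(t)/t<1$ whenever $0<a<b<\infty$;
\item {\em Matkowski contracting} if the iterates of $d\w_\F$ tend to zero at each $t\in(0,\infty)$;
\item {\em eventually contracting} if $d\w_{\F^n}(t)\to0$ for each $t\in(0,\infty)$.
\end{itemize}
The last condition says exactly that $d_n\to0$ uniformly on each set $\{d\le t\}$. Under it Proposition~\ref{sum} applies with $Y=X$ and the neighborhoods $B_d(x,1)$, so $\hat d$ is continuous.

\subsection{Krasnoselski\u\i{} remetrization}

The next statement is \cite[Theorem 6.12]{BKNNS}, without the assumption that $\F$ is compact-dominating.

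\begin{theorem} Let $\F$ be a function system on $X$ and $\kappa>0$ a cardinal. If one of the three properties above holds for some (sequentially complete) admissible multimetric of cardinality at most $\kappa$, then each of them holds for some such multimetric.
\end{theorem}

\begin{proof} Under the Krasnoselski\u\i{} condition the iterates of $d\w_\F$ at $b$ never increase, and they decrease geometrically while they stay in $[a,b]$. This gives the Matkowski condition. That in turn gives eventual contractivity, since $d\w_{\F^n}$ is at most the $n$th iterate of $d\w_\F$.

Let $\F$ be eventually contracting for an admissible multimetric $\D$. As before, $\hat\D$ is admissible, $|\hat\D|\le|\D|$, and $\hat\D$ is sequentially complete if $\D$ is. Given $d\in\D$ and $0<a<b$, choose $k$ with $d_k\le a/4$ on $\{d\le b\}$. Let $f\in\F$ and $\hat d(x,y)\le t\in[a,b]$. Evaluating all $d_n$ at $(x,y)$ and using \eqref{shift}, we get
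$$\hat d(x,y)-\hat d(f(x),f(y))\ge\sum_{n<k}2^{-n}(d_n-d_{n+1})\ge2^{-k}(d_0-d_k)\ge2^{-k}\big(\tfrac12\hat d(x,y)-\tfrac14t\big).$$
Hence $\hat d(f(x),f(y))\le(1-2^{-k-2})t$, and $\F$ is Krasnoselski\u\i{} contracting for $\hat\D$.
\end{proof}

\subsection{Existence of attractors}

An {\em attractor} of $\F$ is a non-empty compact set $A=\F(A)$ such that $\F^n(K)\to A$ in the Vietoris topology for all non-empty compact sets $K$. Mihail \cite[Theorem 3.1]{Mih} proved that an attractor exists for every topologically contracting system on a Hausdorff space. We use this only for one implication of the next result, which is \cite[Theorem 5.6]{BKNNS}.

\begin{theorem} Let $\F$ be eventually contracting for an admissible multimetric $\D$ on $X$. These conditions are equivalent, and they all hold if $\D$ is sequentially complete:
\begin{enumerate}
\item $\F$ is topologically contracting;
\item $\F$ is compactly contracting;
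\item $\F$ is locally contracting;
\item $\F$ has an attractor;
\item $\F$ is compact-dominating;
\item $\F$ has an invariant compact set.
\end{enumerate}
\end{theorem}

\begin{proof} The admissible multimetric $\hat\D$ makes $\F$ Edelstein contracting, so (5) implies (1)--(3) by Theorem~\ref{main}. Mihail's theorem gives $(1)\Ra(4)$, and each condition implies (6) by definition.
\smallskip

$(6)\Ra(5)$ Let $K$ and $C$ be compact, with $K$ invariant. By compactness, any neighborhood of $K$ contains $B_d(K,1)$ for some $d\in\D^+$. Since $d_n\to0$ uniformly on $K\times C$, it contains $\F^{\ge n}(C)$ for some $n$. As $\F^{\le n}(C)$ is compact, it follows that the invariant set $K\cup\F^{\ge0}(C)\supset C$ is compact.
\smallskip

Now let $\D$ be sequentially complete. Fix $x\in X$ and $d\in\D$. We first show that the orbit $\F^{\ge0}(x)$ is $d$-bounded. Choose $r\ge1$ with $d_r\le1$ on $\{d\le2\}$, and then $N$ with $d_N(x,g(x))\le1$ for all $g\in\F^r$. For $m\ge N$ consider the bounded set $B=B_d(\F^m(x),2)$. Suppose $d(y,h(x))<2$ with $h\in\F^m$, and let $g\in\F^r$. Writing $g\circ h=h'\circ g'$ with $h'\in\F^m$ and $g'\in\F^r$, we get
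$$d(g(y),h'(x))\le d_r(y,h(x))+d_N(g'(x),x)\le2.$$
The same estimate holds when $d(y,h(x))=2$. So the bounded set $\{y:d(y,\F^m(x))\le2\}\supset B$ is $\F^r$-invariant, and it contains $\F^{m+jr}(x)$ for all $j\in\w$. The values $m=N,\dots,N+r-1$ account for all but finitely many points of the orbit.

We finish as in \cite{BKNNS}. The continuous maps $\pi_n:\F^\w\to X$, $(f_i)\mapsto f_0\circ\dots\circ f_n(x)$, are uniformly Cauchy for each $d\in\D$, since $d_n\to0$ uniformly on the square of the orbit. So they converge to a continuous map $\pi$. As $f(\pi(f_0,f_1,\dots))=\pi(f,f_0,f_1,\dots)$ for $f\in\F$, the compact set $\pi(\F^\w)$ is invariant.
\end{proof}

\subsection{Edelstein versus eventual contractivity}

Problem 6.6 of \cite{BKNNS} asks whether ``Edelstein'' in Theorem~\ref{main}(2) can be replaced by ``eventually'', ``Matkowski'' or ``Banach''. The last two properties imply the first, so the following example gives a negative answer in all three cases.

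\begin{example} Let $T$ be the backward shift on the Banach space $c_0$ and let $v=(2^{-n})_{n\in\w}$. The system $\F=\{T,\,T+v/2\}$ is topologically contracting, but no admissible multimetric makes it eventually contracting.
\end{example}

\begin{proof} On the segment $A=\{tv:0\le t\le1\}$ the two maps act by $t\mapsto t/2$ and $t\mapsto(t+1)/2$. Each $f\in\F^n$ has the form $f(x)=f(0)+T^nx$, and $T^n\to0$ uniformly on compact sets. So a compact set $C$ lies in the invariant compact set $A+(\{0\}\cup\bigcup_{n\in\w}T^n(C))$, and $\F$ is topologically contracting.

Let $\F$ be eventually contracting for a continuous pseudometric $d$. Some norm ball $B(0,2\delta)$ is $d$-bounded. For $a\in A$ and all large $n$ there is $f\in\F^n$ with $\|f(0)-a\|<\delta$, and then $B(a,\delta)\subset B(f(0),2\delta)=f(B(0,2\delta))$. Letting $n\to\infty$ shows that $B(a,\delta)$ has $d$-diameter zero. The triangle inequality along $A$ gives $d(0,v)=0$, so such pseudometrics do not separate points.
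\end{proof}

\end{document}
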